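\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathsf{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\MZ}{\mathsf{M}\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\AT}{\mathbf{AT}}
\newcommand{\eff}{\mathbf{eff}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
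\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\title{{\bf Motivic slices and the K\"unneth formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The full slice functor is lax symmetric monoidal, and Guti\'errez, R\"ondigs, Spitzweck and {\O}stv{\ae}r showed that its structure map is invertible when one factor is cellular. We replace cellularity by a necessary and sufficient condition. On a noetherian base of finite dimension, a module over a cellular ring spectrum satisfies the K\"unneth formula for slices after every base change if and only if its slices become Tate twists of Artin motives over every henselian valuation ring. The coefficients are integral and the module is arbitrary. If the residue characteristics are zero or inverted, it is enough to require the formula over the base itself. For a dualizable spectrum the formula can be tested against the dual alone, and it holds exactly when all fibers have Artin-Tate motives.
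\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The aim of this paper is to determine when the smash product is compatible with Voevodsky's slice filtration \cite{Voe}
\[
\cdots\subset\Sigma^{q+1}_T\SH(S)^{\eff}\subset\Sigma^{q}_T\SH(S)^{\eff}\subset\cdots\subset\SH(S).
\]
The base $S$ is a noetherian scheme of finite Krull dimension. For a highly structured ring spectrum $\E$ and modules $\M$ and $\N$, there is a K\"unneth map of graded objects
\begin{equation}\label{eq:kappa}
\kappa_{\M,\N}\colon s_*\M\wedge_{s_*\E}s_*\N\longrightarrow s_*(\M\wedge_\E\N).
\end{equation}
When it is invertible, the input to the slice spectral sequence of a smash product can be computed from the factors. We call $\M$ a \emph{K\"unneth module} if $\kappa_{\M,\N}$ is an isomorphism for every $\N$. For the sphere spectrum $\E=\unit$ we speak of a \emph{K\"unneth spectrum}.

Products on slices were studied by Huber and Kahn \cite{HK} for motives and by Pelaez \cite{Pel} for spectra. The main theorems of Guti\'errez, R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite[Theorems 5.1, 5.2]{GRSO} say that $s_*$ preserves $E_\infty$- and $A_\infty$-rings and their modules, and that $\E$-cellular modules over an $E_\infty$-ring are K\"unneth modules. Bachmann and Hoyois \cite[\S13]{BH} extended the preservation of ring structures to normed spectra. We are concerned with the K\"unneth assertion, for which we know of no earlier converse. The closest result is due to Totaro \cite[Theorem 7.2]{Tot}, who characterized mixed Tate motives over a field by a different K\"unneth property, one for motivic homology groups.

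For slices the answer involves Artin motives, that is, motives built from finite \'etale schemes. We call $\M$ \emph{slice-wise Artin} if every $(s_q\M)(-q)$ becomes an Artin motive over every henselian valuation ring mapping to $S$. The name is modeled on the slice-wise cellular spectra of \cite[Definition 4.1]{Voe}. Our main theorem states that, if $\E$ is cellular or merely slice-wise Artin, then
\[
\M\text{ is a K\"unneth module after every base change}\iff\M\text{ is slice-wise Artin}.
\]
No prime is inverted, and $\M$ need not be compact or bounded. The words ``after every base change'' may be dropped if the positive residue characteristics act invertibly on $\M$, or if the underlying spectrum is built from dualizable spectra. We do not know whether they may always be dropped.

The paper is arranged as follows. Section~\ref{sec:axioms} works with an abstract slice filtration and an arbitrary $E_\infty$-ring. There we relate the K\"unneth property of $\M$ to the nuclearity of $s_*\M$ in the sense of Clausen and Scholze \cite{CS}. Section~\ref{sec:motives} collects the motivic input. For general bases and integral coefficients this includes recent theorems of Bachmann, Elmanto and Morrow \cite{BEM} and of Bachmann and Hopkins \cite{BHop}. Section~\ref{sec:nuclear} identifies the nuclear effective motives. Tubach \cite{Tub} proves a related statement for dualizable rational Artin motives over normal varieties in characteristic zero.

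The main results are stated and proved in Section~\ref{sec:main}. Most of the work goes into necessity, since smooth schemes over $S$ need not be dualizable. We replace duality by two constructions with curves. Generic linear sections handle fields of any characteristic. A comparison between a degenerating conic and a degenerating cubic then shows that the slices are constant along specializations in the base.

Here are two consequences, to which we return in Section~\ref{sec:examples}. Over an algebraically closed field of characteristic zero, the K\"unneth spectra are exactly Voevodsky's slice-wise cellular spectra. For a smooth proper scheme $X$ over any base $S$, the single map
\[
s_*X_+\wedge_{s_*\unit}s_*X_+\longrightarrow s_*(X\times_SX)_+
\]
is an isomorphism if and only if every fiber of $X$ has an Artin-Tate motive. Appendix~\ref{app} contains the facts about nuclear objects that we use.

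\section{Axiomatic setting}\label{sec:axioms}

We work with $\infty$-categories. A \emph{tensor category} is a compactly generated, stable, presentably symmetric monoidal $\infty$-category whose compact objects contain the unit and are closed under the product. We write $\D(\E)$ for the category of modules over a ring object $\E$.

\subsection{Effective filtrations}

Let $(\caC,\wedge)$ be a tensor category with localizing subcategories $\caC_q$, $q\in\Z$, subject to the following variant of the axioms in \cite[\S2.1]{GRSO}.
\begin{enumerate}
\item[(A1)] $\caC_{q+1}\subset\caC_q$, and the union of the $\caC_q$ generates $\caC$.
\item[(A2)] Each $\caC_q$ is generated by compact objects of $\caC$.
\item[(A3)] $\unit\in\caC_0$ and $\caC_p\wedge\caC_q\subset\caC_{p+q}$.
\end{enumerate}
The colocalization $f_q$ onto $\caC_q$ and the slice $s_q=f_q/f_{q+1}$ preserve colimits.

A graded or decreasingly filtered object is \emph{effective} if its $q$th term lies in $\caC_q$ for all $q$. A graded object $B$ is \emph{coeffective} if $f_{q+1}B_q=0$ for all $q$. Both conditions are closed under colimits and extensions.

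On effective filtered objects, the functors $\colim$ and $\gr$ are symmetric monoidal for Day convolution. The right adjoint of $\colim$ is the slice tower $f_\bullet$, and $\colim f_\bullet\cong\mathrm{id}$. Hence $s_*=\gr f_\bullet$ is lax symmetric monoidal. This is the structure of \cite[\S2.3]{GRSO}, as both are determined by requiring the projections $f_q\to s_q$ to form a monoidal transformation.

\begin{lemma}\label{lem:recog}
If $G$ is an effective filtered object and $\gr G$ is coeffective, then $G\to f_\bullet\colim G$ is an isomorphism.
\end{lemma}
\begin{proof}
The cofiber of $G_q\to\colim G$ is a colimit of finite extensions of the objects $\gr_pG$ with $p<q$. Thus $f_q$ annihilates it, while $G_q\in\caC_q$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $\M$ be a right module and $\N$ a left module over an $A_\infty$-ring $\E$. Then $\kappa_{\M,\N}$ is an isomorphism if and only if its source is coeffective.
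\end{lemma}
\begin{proof}
The target is coeffective. For the converse, apply Lemma~\ref{lem:recog} to the effective filtered object $f_\bullet\M\wedge_{f_\bullet\E}f_\bullet\N$, whose colimit is $\M\wedge_\E\N$.
\end{proof}

\subsection{K\"unneth modules and nuclear objects}

Let $\E$ be an $E_\infty$-ring, and let $\caA_\E\subset\D(s_*\E)$ consist of the effective graded modules. By the bar resolution, it is generated by the free modules on compact objects of $\caC_q$ placed in degree $q$. Hence $\caA_\E$ is a tensor category. The right adjoint $r$ of its inclusion is given by $(rB)_q=f_qB_q$. Nuclearity of a graded module (Definition~\ref{def:nuc}) always refers to $\caA_\E$.

\begin{theorem}\label{thm:abstract}
Let $\M$ be a module over an $E_\infty$-ring $\E$ in $\caC$.
\begin{itemize}
\item[{\rm(i)}] If $A\in\caA_\E$ is nuclear, then $A\wedge_{s_*\E}-$ preserves coeffective modules. In particular, $\M$ is a K\"unneth module if $s_*\M$ is nuclear.
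\item[{\rm(ii)}] If $\M$ is a K\"unneth module and is nuclear in $\D(\E)$, then $s_*\M$ is nuclear.
\item[{\rm(iii)}] If $\M$ is dualizable and $\kappa_{\M^\vee,\M}$ is an isomorphism, then $s_*\M$ is nuclear.
\end{itemize}
\end{theorem}
\begin{proof}
Put $B'_q=B_{q-1}$, so that $B$ is coeffective if and only if $rB'=0$. Lemma~\ref{lem:nuc}(i) gives $r(A\wedge_{s_*\E}B')\cong A\wedge_{s_*\E}rB'$. Together with Lemma~\ref{lem:pair}, this proves (i).

Suppose $u\colon P\to\M$ is of trace class, as witnessed by $e\colon P\wedge_\E D\to\E$ and $c\colon\E\to D\wedge_\E\M$. If $\kappa_{D,\M}$ is invertible, we obtain maps
\[
s_*(e)\circ\kappa_{P,D}\colon s_*P\wedge_{s_*\E}s_*D\to s_*\E,\qquad
\kappa_{D,\M}^{-1}\circ s_*(c)\colon s_*\E\to s_*D\wedge_{s_*\E}s_*\M.
\]
By naturality and associativity of $\kappa$, they witness that $s_*u$ is of trace class.

For (ii), write $\M$ as a filtered colimit of compact modules $P_\alpha$. Every map from a compact object to $s_*\M$ factors through one of the trace class maps $s_*P_\alpha\to s_*\M$. For (iii), take $u=\mathrm{id}_\M$ and $D=\M^\vee$.
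\end{proof}

\section{Motives over a base}\label{sec:motives}

From now on $\caC_q=\Sigma^q_T\SH(S)^{\eff}$. All schemes are quasi-compact and quasi-separated, and $S$ is noetherian of finite dimension unless we say otherwise. We write $\M(q)=\Sigma^{0,q}\M$. For an $S$-scheme $X$, we denote the pullback by $\M_X$ and put $\Gamma(X,\M)=\map(\unit_X,\M_X)$.

\subsection{Recollections}

We use the six operations on $\SH$, including localization, proper base change and projection formulas, continuity and cdh descent; see \cite{CD}, \cite[Appendix C]{HoyGLV} and \cite{Hoy6}.

Pullbacks preserve $\caC_q$, so pushforwards preserve the kernel of $f_q$. Smooth pullbacks commute with $f_q$. For a closed immersion $i$ with quasi-compact complement, $i_*$ preserves $\caC_q$, by localization and because smooth schemes lift Zariski locally along $i$. Hence $i_*$ commutes with $f_q$, and $i^!$ preserves the kernel of $f_q$.

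Let $g$ be the inclusion of a generic point of a reduced scheme $S$. By continuity, $g^*$ commutes with $f_q$, and there is an exact triangle
\begin{equation}\label{eq:generic}
\colim_i\, i_*i^!N\longrightarrow N\longrightarrow g_*g^*N.
\end{equation}
Here $i$ runs over the closed subschemes that miss the point.

Set $\MZ=s_0\unit$ and $\DM(S)=\D(\MZ)$. We call its objects \emph{motives} and write $\otimes$ for $\wedge_{\MZ}$. The effective motives form a tensor category $\DM(S)^{\eff}$, generated by the $\MZ\wedge X_+$ with $X$ smooth. It contains the \emph{normalized slices}
\[
\sigma_q\M=(s_q\M)(-q).
\]
The following two facts hold over every scheme.
\begin{enumerate}
\item[(M1)] $\MZ$ is stable under pullback, and $\Gamma(X,\MZ)=R\Gamma_{\mathrm{cdh}}(X,\Z)$. This is $\Z$ if $X$ is connected and smooth over a field, or is the spectrum of a henselian valuation ring.
\item[(M2)] $s_q\unit$ is stable under pullback and lies in the thick subcategory of motives generated by $\MZ(q)$.
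\end{enumerate}
For (M1), see \cite[Theorem 1.1(6),(8) and \S1.2]{BEM}, which builds on Levine's theorem over fields \cite{Lev}. Since $f_1\MZ=0$, it also gives $\Gamma(X,\MZ(q))=0$ for $q<0$ and all $X$.

Over $\Spec\Z$, the description of $s_q\unit$ in (M2) is deduced in \cite[Theorem 2.12]{RSO} from the Hopkins-Morel isomorphism $\mathsf{MGL}/(x_1,x_2,\dots)\cong\MZ$. That isomorphism was proved away from the characteristic in \cite{HoyMGL} and integrally in \cite[Theorem 7.2]{BHop}. Now (M2) follows for any scheme from (M1) and Lemma~\ref{lem:recog}, applied to the pullback of $f_\bullet\unit$.

For $X$ smooth over $S$ we abbreviate $[X,N]=f_0\iHom(X_+,N)$. By Lemma~\ref{lem:nuc}(ii), an object $V$ of $\DM(S)^{\eff}$ is nuclear if and only if
\begin{equation}\label{eq:nuc}
V\otimes[X,\MZ]\longrightarrow[X,V]
\end{equation}
is an isomorphism for all such $X$. In that case $f_1V\cong V\otimes f_1\MZ=0$ by Lemma~\ref{lem:nuc}(i). This remark and the next lemma hold over any scheme.

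\begin{lemma}\label{lem:degreewise}
Let $\E$ be $\unit$ or $\MZ$. Then $A\in\caA_\E$ is nuclear if and only if every $A_q(-q)$ is nuclear in $\DM(S)^{\eff}$.
\end{lemma}
\begin{proof}
Up to invertible objects, $\caA_\E$ is generated by the modules $P=s_*\E\wedge X_+$. The internal hom from $P$ to $A$ is $f_q\iHom(X_+,A_q)$ in degree $q$. By (M2), it follows that $P^\vee\cong s_*\E\otimes[X,\MZ]$. Thus the map in Lemma~\ref{lem:nuc}(ii) is, in degree $q$, a twist of \eqref{eq:nuc} for $V=A_q(-q)$.
\end{proof}

\subsection{Artin motives}

Let $\AT^{[a,b]}(S)$ be the localizing subcategory of $\DM(S)$ generated by the $\MZ(q)\wedge Y_+$, where $Y$ is finite \'etale over $S$ and $a\le q\le b$. We use this notation over any scheme. The objects of $\AT^{[0,0]}$ are the \emph{Artin motives}, and allowing all $q$ gives the \emph{Artin-Tate motives}.

The spectra $Y_+$ are self-dual, so each generator $\MZ(q)\wedge Y_+$ is its own $q$th slice. Consequently the normalized slices of an Artin-Tate motive are Artin, and its slice tower commutes with every pullback.

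\begin{definition}
An effective motive over $S$ is \emph{locally Artin} if its pullback to every henselian valuation ring over $S$ is Artin. A spectrum $\M$ is \emph{slice-wise Artin} if every $\sigma_q\M$ is locally Artin.
\end{definition}

Fields count as valuation rings. The slice-wise Artin spectra form a localizing subcategory that is closed under twists. It contains $\MZ$ and, by (M2), all cellular spectra; compare \cite[Corollary 2.16]{RSO}.

Any map from a henselian valuation ring to $S$ factors through one of finite rank. Indeed, one may restrict the valuation to the relevant residue field of $S$ and henselize. The resulting rank is at most $\dim S$ by \cite[\S2.3]{EHIK}.

\section{Nuclear motives}\label{sec:nuclear}

The goal of this section is Proposition~\ref{prop:local}. For a scheme $X$ of finite type over a field $k$, let $\pi_0X$ be its finite \'etale $k$-scheme of connected components. If $X$ is smooth, then evaluating on smooth schemes and using (M1) gives
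\begin{equation}\label{eq:pi0}
[X,\MZ]\cong[\pi_0X,\MZ]\cong\MZ\wedge\pi_0X_+.
\end{equation}

\begin{lemma}\label{lem:field}
For $V\in\DM(k)^{\eff}$ the following are equivalent: $V$ is Artin; $V$ is nuclear; the map $\Gamma(\pi_0X,V)\to\Gamma(X,V)$ is an isomorphism for all smooth $X$.
\end{lemma}
\begin{proof}
The generators of the Artin motives are dualizable in $\DM(k)^{\eff}$, so the first condition implies the second. The second implies the third by \eqref{eq:nuc} and \eqref{eq:pi0}.

Assume the third, and let $V'\to V$ be the colocalization onto Artin motives. Its cofiber satisfies the third condition and has no sections over finite \'etale schemes. Being effective, it is zero.
\end{proof}

The spectrum of a valuation ring of finite rank is a finite chain of points. We write $u_x$ for the locally closed immersion of a point $x$.

\begin{lemma}\label{lem:support}
If $x$ is a non-generic point of a valuation ring $\caO$ of finite rank, then $f_0u_x^!\MZ=0$.
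\end{lemma}
\begin{proof}
After localizing we may assume that $x$ is closed. The functor $Y\mapsto\Gamma(Y,u_x^!\MZ)$ is an $\A^1$-invariant Nisnevich sheaf of spectra on smooth $k(x)$-schemes. Such a sheaf vanishes if its stalks at generic points vanish \cite[\S5]{CTHK}; see \cite{HoKu} for finite fields.

Near a generic point $\xi$, the scheme $Y$ is the closed fiber of a scheme $X$ that is \'etale over $\A^n_\caO$. The ring $\caO'=\caO^h_{X,\xi}$ is local and ind-\'etale over the Gauss valuation ring. It is therefore a henselian valuation ring with the same value group as $\caO$. By excision and continuity, the stalk at $\xi$ is the fiber of the restriction of $\Gamma(-,\MZ)$ from $\Spec\caO'$ to its punctured spectrum. The latter is the spectrum of a localization of $\caO'$, which is again a henselian valuation ring. The fiber vanishes by (M1).
\end{proof}

\begin{lemma}\label{lem:valuation}
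Let $\caO$ be a henselian valuation ring of finite rank. If $W$ is nuclear in $\DM(\caO)$ and all its fibers lie in $\AT^{[a,b]}$, then $W\in\AT^{[a,b]}(\caO)$.
\end{lemma}
\begin{proof}
We use induction on $b-a$. If $b<a$, then $W=0$ by localization. Otherwise we twist so that $b=0$. Let $K$ and $k$ be the fraction field and the residue field. We first show that
\begin{equation}\label{eq:special}
\Gamma(K,W)\xleftarrow{\ \cong\ }\Gamma(\caO,W)\xrightarrow{\ \cong\ }\Gamma(k,W).
\end{equation}
The fiber of the left map is a finite extension of the spectra $\Gamma(x,u_x^!W)$ with $x$ non-generic. Nuclearity gives $u_x^!W\cong W_x\otimes u_x^!\MZ$. Since $W_x\in\AT^{[a,0]}$, these spectra vanish by Lemma~\ref{lem:support}.

The fiber of the right map is a finite extension of the spectra $\Gamma(\caO,u_{x!}W_x)$ with $x$ non-closed. To see that they vanish, we may replace $W_x$ by a generator $\MZ(q)\wedge\Spec L_+$, where $L/k(x)$ is finite separable and $q\le0$. Write $k(x)=(\caO/\mathfrak p_x)[1/t]$. The integral closure $\caO_L$ of $\caO/\mathfrak p_x$ in $L$ is a henselian valuation ring, and so is $(\caO_L/t)_{\mathrm{red}}$. For any finite subalgebra $B\subset\caO_L$ with $B[1/t]=L$, the spectrum in question is the fiber of
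\[
\Gamma(B,\MZ(q))\longrightarrow\Gamma(B/t,\MZ(q)).
\]
Passing to the colimit replaces $B$ by $\caO_L$, and then (M1) shows that the fiber is zero. This proves \eqref{eq:special}.

Let $W'$ be the cofiber of the colocalization of $W$ onto Artin motives. It satisfies the same hypotheses as $W$, and so does its pullback to any henselian valuation ring of finite rank. It has no sections over finite \'etale $\caO$-schemes. By \eqref{eq:special}, it has none over finite \'etale $k$-schemes. Thus the Artin motive $f_0W'_k$ vanishes, and $W'_k\in\AT^{[a,-1]}$. It follows that $\Gamma(k',W')=0$ for every field extension $k'/k$.

Applying \eqref{eq:special} to $\caO_L$ now gives $\Gamma(L,W')=0$ for all $x$ and $L$ as above. Hence all fibers of $W'$ lie in $\AT^{[a,-1]}$, and the induction hypothesis applies to $W'$.
\end{proof}

\begin{proposition}\label{prop:local}
An object $V$ of $\DM(S)^{\eff}$ is nuclear if and only if it is locally Artin.
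\end{proposition}
\begin{proof}
If $V$ is nuclear, then by Lemma~\ref{lem:nuc}(iii) all its pullbacks are nuclear, both among effective motives and among all motives. Lemmas~\ref{lem:field} and \ref{lem:valuation} show that $V$ is locally Artin.

Suppose $V$ is locally Artin. We first show that it is nuclear in $\DM(S)$. For a compact motive $P$, consider the presheaf on $S$-schemes
\[
F_P(X)=\cofib\bigl(\Gamma(X,V_X\otimes(P_X)^\vee)\longrightarrow\map(P_X,V_X)\bigr).
\]
It is a Nisnevich sheaf because $(P_X)^\vee$ commutes with smooth pullback. It takes abstract blow-up squares to cartesian squares, since for proper $p\colon X'\to X$ we have
\[
p_*\bigl(V_{X'}\otimes(P_{X'})^\vee\bigr)\cong V_X\otimes\iHom(P_X,p_*\MZ).
\]
If $X$ is a cofiltered limit of schemes $X_\alpha$ with affine transition maps, then $(P_X)^\vee$ is the colimit of the pullbacks of the $(P_{X_\alpha})^\vee$, by continuity. Hence $F_P(X)=\colim F_P(X_\alpha)$.

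Artin motives are nuclear, so $F_P$ vanishes on henselian valuation rings. These are the points of the cdh topos of $S$, which is hypercomplete \cite[Theorem B and \S2.1]{EHIK}. Thus $F_P(S)=0$ for all $P$, and every map $P\to V$ is of trace class in $\DM(S)$.

Next we show that $f_0N=0$ implies $f_0(V\otimes N)=0$. By noetherian induction, we may assume that $S$ is reduced and that the assertion holds on all proper closed subschemes. It then holds for the first term of \eqref{eq:generic}. For the third term, nuclearity gives $V\otimes g_*g^*N\cong g_*(g^*V\otimes g^*N)$. This is annihilated by $f_0$ because $g^*V$ is Artin.

Since $V$ is effective, it follows that $V\otimes-$ commutes with $f_0$. Applying $f_0$ to the isomorphism $V\otimes\iHom(X_+,\MZ)\cong\iHom(X_+,V)$ shows that \eqref{eq:nuc} is invertible.
\end{proof}

\section{Slices of smash products}\label{sec:main}

Recall that $S$ is noetherian of finite dimension. Our two main results are the following.

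\begin{theorem}\label{thm:main}
Let $\E$ be an $E_\infty$- or $A_\infty$-ring in $\SH(S)$ that is slice-wise Artin, for example cellular. For any right $\E$-module $\M$ the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $\M$ is slice-wise Artin.
\item[{\rm(ii)}] $\M_T$ is a K\"unneth module over $\E_T$ for every $S$-scheme $T$.
\item[{\rm(iii)}] $\M_T$ is a K\"unneth module over $\E_T$ for $T=\A^n_S$ and all $n\ge0$.
\end{itemize}
Suppose in addition that $\M_x$ is nuclear in $\SH(k(x))$ for every $x\in S$. Then these conditions are also equivalent to:
\begin{itemize}
\item[{\rm(iv)}] $\M$ is a K\"unneth module over $\E$.
\end{itemize}
\end{theorem}

The additional hypothesis holds at $x$ if the exponential characteristic of $k(x)$ acts invertibly on $\M_x$, or if $\M_x$ lies in the localizing subcategory generated by dualizable spectra; see Appendix~\ref{app}. In particular, it always holds over $\mathbb{Q}$.

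\begin{theorem}\label{thm:dual}
For a dualizable spectrum $\M\in\SH(S)$ the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $\M$ is a K\"unneth spectrum.
\item[{\rm(ii)}] $\kappa_{\M^\vee,\M}$ is an isomorphism.
\item[{\rm(iii)}] The motive $\MZ\wedge\M_x$ is Artin-Tate for every $x\in S$.
\end{itemize}
If $\M=X_+$ for a smooth proper $S$-scheme $X$, they are also equivalent to:
\begin{itemize}
\item[{\rm(iv)}] $\kappa_{\M,\M}$ is an isomorphism.
\end{itemize}
\end{theorem}

The proofs occupy the rest of this section. We start by restricting K\"unneth spectra to subschemes.

\begin{lemma}\label{lem:restrict}
Let $\M$ be a K\"unneth spectrum over $S$, and let $h$ be an immersion into $S$ or the inclusion of a point. Then $h^*s_*\M\cong s_*h^*\M$, and $h^*\M$ is a K\"unneth spectrum.
\end{lemma}
\begin{proof}
Pullback to an open subscheme, or to the generic point of an integral scheme, is essentially surjective and commutes with $s_*$. It remains to treat a closed immersion $i$. By (M2) and the projection formula,
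\[
i_*(i^*s_*\M\wedge_{s_*\unit}s_*\N)\cong s_*\M\wedge_{s_*\unit}s_*i_*\N,
\]
which is coeffective. The functor $i_*$ is conservative and commutes with every $f_q$, so $i^*s_*\M\wedge_{s_*\unit}s_*\N$ is coeffective. Take $\N=\unit$ and apply Lemma~\ref{lem:recog} to $i^*f_\bullet\M$ to obtain the first assertion. The second follows from Lemma~\ref{lem:pair}.
\end{proof}

We next construct spectra whose full slice is a free $s_*\unit$-module. They allow us to separate the slices of $\M$ even when these are unbounded in both directions.

A \emph{test scheme} over a field $k$ is a smooth projective curve or, in characteristic $p$, the spectrum of $k(a^{1/p})$ with $a\notin k^p$. For a test scheme $c\colon C\to\Spec k$, put
\[
\N_C=\cofib\bigl(\iHom(\pi_0C_+,\unit)\longrightarrow c_*\unit\bigr).
\]

\begin{lemma}\label{lem:test}
There is an isomorphism of graded $s_*\unit$-modules $s_{*-1}\N_C\cong s_*\unit\wedge\N_C$. If $\M$ is a K\"unneth spectrum over $k$, then
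\[
\Gamma(Y\times\pi_0C,\sigma_q\M)\cong\Gamma(Y\times C,\sigma_q\M)
\]
for all $q$ and all smooth $k$-schemes $Y$.
\end{lemma}
\begin{proof}
For a curve, $c_*\unit$ is the Thom spectrum of the negative tangent bundle. In the inseparable case, $C$ is a closed point of $\A^1$, and localization gives $c_*\unit\cong\Sigma^{-2,-1}\A^1/(\A^1\smallsetminus C)$. In both cases $\N_C\in\caC_{-1}$.

The map $Y\times C\to Y\times\pi_0C$ is bijective on connected components, and both schemes are smooth over a field. Hence $f_0(\MZ\wedge\N_C)=0$ by (M1). By (M2), Lemma~\ref{lem:recog} applies to the $f_\bullet\unit$-module $f_{\bullet+1}\unit\wedge\N_C$. This gives the first assertion.

The source of $\kappa_{\M,\N_C}$ in degree $q-1$ is therefore $s_q\M\wedge\N_C$. Its coeffectivity says that $f_0(\sigma_q\M\wedge\N_C)=0$. By the projection formula, this is the second assertion.
\end{proof}

\begin{proposition}\label{prop:fibers}
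If the pullback of $\M\in\SH(S)$ to every $\A^n_S$ is a K\"unneth spectrum, then all fibers of all $\sigma_q\M$ are Artin.
\end{proposition}
\begin{proof}
Let $k$ be a residue field of $S$ and put $V=(\sigma_q\M)_k$. Every finitely generated extension $F/k$ is a residue field of some $\A^n_S$. Lemmas~\ref{lem:restrict} and \ref{lem:test} therefore give
\begin{equation}\label{eq:curves}
f_1V_F=0\quad\text{and}\quad\Gamma(Y\times_F\pi_0C,V)\cong\Gamma(Y\times_FC,V)
\end{equation}
for all smooth schemes $Y$ and test schemes $C$ over $F$. By continuity, \eqref{eq:curves} holds for all extensions $F/k$.

We verify the third condition of Lemma~\ref{lem:field} for a connected smooth $X$. The inseparable test schemes show that neither side changes on passing to the perfect closure. So we may assume that $k$ is perfect. Replacing $k$ by a finite extension, we may assume that $\pi_0X=\Spec k$. There is nothing to prove unless $d=\dim X\ge1$.

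Over a perfect field, the cofiber of a dense open immersion of smooth schemes lies in $\caC_1$, by stratification and homotopy purity. Since $f_1V=0$, the functor $\Gamma(-,V)$ inverts such immersions. We may thus take $X$ to be the smooth locus of a normal projective variety $\overline X\subset\PP^m$.

Let $G$ be the product of $d-1$ copies of the dual projective space, and let $I\subset X\times G$ be the incidence scheme. The singular locus of $\overline X$ has codimension at least two. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, the generic fiber $C$ of $I\to G$ is a smooth, projective, geometrically connected curve over $k(G)$.

Now $I\to X$ is a product of projective bundles, and $G$ is rational. Birational invariance, $\A^1$-invariance and continuity give
\[
\Gamma(X,V)\cong\Gamma(I,V)\cong\Gamma(C,V),\qquad\Gamma(k,V)\cong\Gamma(k(G),V).
\]
Finally, $\Gamma(k(G),V)\cong\Gamma(C,V)$ by \eqref{eq:curves}. All these maps are pullbacks, so $\Gamma(k,V)\to\Gamma(X,V)$ is an isomorphism.
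\end{proof}

The next result carries us from the fibers to the base.

\begin{proposition}\label{prop:base}
Let $\M\in\SH(S)$ be a K\"unneth spectrum such that all fibers of all $\sigma_q\M$ are Artin. Then every $\sigma_q\M$ is nuclear in $\DM(S)^{\eff}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:restrict} and noetherian induction, we may assume that all $\sigma_q\M$ are nuclear on every proper closed subscheme $i\colon Z\to S$. Let $\caT\subset\DM(S)$ be the localizing subcategory generated by the images of these $i_*$, and fix $V=\sigma_q\M$. For $N\in\caT$, $P$ compact and $X$ smooth, the maps
\begin{equation}\label{eq:T}
V\otimes\iHom(P,N)\to\iHom(P,V\otimes N),\qquad\theta_N\colon V\otimes[X,N]\to[X,V\otimes N]
\end{equation}
are isomorphisms. Indeed, for $N=i_*N'$ they are the pushforwards of the corresponding maps over $Z$, to which Lemma~\ref{lem:nuc}(i) applies.

We must show that $\theta_{\MZ}$ is invertible. If $S$ is not integral, then $\MZ\in\caT$ and we are done. So let $S$ be integral, with generic point $g\colon\Spec K\to S$. By \eqref{eq:generic}, $\caT$ is the kernel of $g^*$.

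\medskip\noindent
\emph{Step 1. If $C$ is a smooth projective curve over $K$ and $W=\MZ\wedge\N_C$, then $f_0(V\otimes g_*W)=0$.}

Put $B=s_*g_*\N_C$. Then $s_*\M\wedge_{s_*\unit}B$ is coeffective by hypothesis. For every proper closed subscheme, $i^!B$ is coeffective and $i^*s_*\M$ is nuclear by Lemma~\ref{lem:degreewise}. Theorem~\ref{thm:abstract}(i) shows that $s_*\M\wedge_{s_*\unit}i_*i^!B$ is coeffective. By \eqref{eq:generic}, so is $s_*\M\wedge_{s_*\unit}g_*g^*B$.

Lemma~\ref{lem:test} and (M2) identify $g_*g^*B$ with $s_{*+1}\unit\otimes g_*W$. In degree $q-1$ we obtain $f_q(s_q\M\otimes g_*W)=0$, as claimed.

\medskip\noindent
\emph{Step 2. Let $L$ be a finite \'etale $K$-scheme and $Q=g_*(\MZ\wedge L_+)$. Then}
\begin{equation}\label{eq:step2}
f_0(V\otimes Q)\xrightarrow{\ \cong\ }f_0g_*(V_K\wedge L_+).
\end{equation}

The assertion is Zariski local, so we assume that $S$ is affine. By \eqref{eq:generic}, it suffices to prove that $f_0i^!(V\otimes Q)=0$ when $i\colon Z\to S$ is the zero scheme of a nonzero function $t$. We may shrink $S$ around $Z$ so that $1+432t$ is invertible.

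For $\pi\colon X\to S$ of finite type, define motives over $Z$ by
\[
\delta(X)=\cofib\bigl(i^*V\otimes i^!\pi_*\pi^*Q\longrightarrow i^!\pi_*\pi^*(V\otimes Q)\bigr),\qquad\epsilon(X)=f_0\delta(X).
\]
Both are Nisnevich sheaves in $X$. As $i^!g_*=0$, we have $\delta(S)=i^!(V\otimes Q)$. Our task is thus to show that $\epsilon(S)=0$. We need two properties of these sheaves.
\begin{enumerate}
\item[(a)] If $X$ is proper and $X_K$ is a smooth geometrically connected curve, then $\epsilon(S)\to\epsilon(X)$ is an isomorphism.
\item[(b)] If $X$ is smooth and $(X_Z)_+$ is dualizable, then $\delta(X)\cong\iHom((X_Z)_+,\delta(S))$, compatibly with the maps from $\delta(S)$.
\end{enumerate}

To prove (a), put $\partial(N)=\cofib(i^*V\otimes i^!N\to i^!(V\otimes N))$. The first map in \eqref{eq:T}, for $P$ the motive of $S/(S\smallsetminus Z)$, shows that $\partial$ annihilates $\caT$. Hence
\[
\partial(N)\cong\partial(g_*g^*N)\cong i^!(V\otimes g_*g^*N).
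\]
The proper projection formula gives $\delta(X)\cong\partial(\pi_*\pi^*Q)$. The cofiber of $Q\to\pi_*\pi^*Q$ has generic fiber $W=\MZ\wedge\N_C$, where $C=X_K\times_KL$. So the cofiber of $\delta(S)\to\delta(X)$ is $i^!(V\otimes g_*W)$. By Step 1, $f_0$ annihilates it.

Property (b) follows from the isomorphism $i^!\pi_*\pi^*\cong\iHom((X_Z)_+,i^!(-))$ for smooth $\pi$.

Applying (a) and (b) to $\PP^1_S$ gives $f_0(\delta(S)(-1))=0$. It follows from (b) that $\epsilon(S)\to\epsilon(X)$ is an isomorphism whenever $X$ is smooth with $X_Z\cong\mathbb G_{m,Z}$.

Let $X_2$ and $X_3$ be the projective plane curves over $S$ with affine equations
\[
X_2\colon\ uv=t,\qquad\qquad X_3\colon\ y^2+xy=x^3+t.
\]
The cubic has discriminant $-t(1+432t)$, so both curves satisfy the hypothesis of (a). In each curve, the origin cuts out a closed subscheme isomorphic to $Z$, which we call the node. The complements $X_2^\circ$ and $X_3^\circ$ of the nodes are smooth over $S$, and
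\[
(X_2^\circ)_Z\cong\A^1_Z\sqcup\A^1_Z,\qquad(X_3^\circ)_Z\cong\mathbb G_{m,Z}.
\]

The two nodes have a common \'etale neighborhood. On the plane with coordinates $z$ and $y$, set
\[
x=z+z^2,\qquad u=y-xz,\qquad v=y+x+xz.
\]
Then $uv=y^2+xy-x^3$ and $v-u=z(1+z)(1+2z)$. After inverting $(1+z)(1+2z)(1+6z+6z^2)$, both $(x,y)$ and $(u,v)$ define \'etale maps to $\A^2_S$, and for each of them the scheme-theoretic preimage of the origin is the origin. The curve $uv=t$ in this open set is the required neighborhood.

By Nisnevich excision, the maps $\epsilon(X_j)\to\epsilon(X_j^\circ)$ for $j=2,3$ have isomorphic fibers. By (a) and (b), the map for $j=3$ is an isomorphism, while the map for $j=2$ is the diagonal
\[
\epsilon(S)\longrightarrow\epsilon(S)\oplus\epsilon(S).
\]
Hence $\epsilon(S)=0$.

\medskip\noindent
\emph{Step 3. The map $\theta_{\MZ}$ is an isomorphism.}

The fiber of $\MZ\to g_*\MZ$ lies in $\caT$, so it suffices to treat $\theta_{g_*\MZ}$. Put $L=\pi_0(X_K)$, and let $Q$ be as in Step 2. Consider
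\[
V\otimes[X,g_*\MZ]\xrightarrow{\ \theta\ }[X,V\otimes g_*\MZ]\longrightarrow[X,g_*V_K].
\]
The second map is an isomorphism by Step 2 for the scheme $\Spec K$. We have $[X,g_*N]\cong f_0g_*[X_K,N]$ for every $N$. Since $V_K$ is Artin, \eqref{eq:nuc} and \eqref{eq:pi0} identify the composite with
\[
V\otimes f_0Q\longrightarrow f_0(V\otimes Q)\longrightarrow f_0g_*(V_K\wedge L_+).
\]
Here the second map is \eqref{eq:step2}. The cofiber $Q'$ of $f_0Q\to Q$ lies in $\caT$ and satisfies $f_0Q'=0$. Taking $X=S$ in \eqref{eq:T} gives $f_0(V\otimes Q')=0$, so the first map is an isomorphism too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\M$ be any slice-wise Artin spectrum and $T$ an $S$-scheme. By Proposition~\ref{prop:local} and Lemma~\ref{lem:nuc}(iii), the motives $(\sigma_q\M)_T$ are nuclear in $\DM(T)^{\eff}$. In particular, $f_1$ annihilates them. Lemma~\ref{lem:recog} gives $s_*(\M_T)\cong(s_*\M)_T$, and this is a nuclear $s_*\unit$-module by Lemma~\ref{lem:degreewise}. The same applies to $\E$.

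Assume (i). The source of $\kappa_{\M_T,\N}$ is the realization of a bar construction with terms
\[
s_*\M_T\wedge_{s_*\unit}s_*\E_T\wedge_{s_*\unit}\cdots\wedge_{s_*\unit}s_*\E_T\wedge_{s_*\unit}s_*\N.
\]
They are coeffective by Theorem~\ref{thm:abstract}(i). Lemma~\ref{lem:pair} gives (ii), which contains (iii) and (iv).

For the converses, note that $\E_T$ is a K\"unneth spectrum by the first paragraph. So for every $\N\in\SH(T)$,
\[
s_*\M_T\wedge_{s_*\E_T}s_*(\E_T\wedge\N)\cong s_*\M_T\wedge_{s_*\unit}s_*\N.
\]
By Lemma~\ref{lem:pair}, a K\"unneth module over $\E_T$ is therefore a K\"unneth spectrum.

If (iii) holds, the fibers of the $\sigma_q\M$ are Artin by Proposition~\ref{prop:fibers}. If (iv) holds and the $\M_x$ are nuclear, the same conclusion follows from Lemma~\ref{lem:restrict}, Theorem~\ref{thm:abstract}(ii), and Lemmas~\ref{lem:degreewise} and \ref{lem:field}. In either case, Propositions~\ref{prop:base} and \ref{prop:local} give (i).
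\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Condition (i) contains (ii) and (iv). Put $W=\MZ\wedge\M$. As $\M$ and $\M^\vee$ are compact, we have $\M\in\caC_a$ and $\M^\vee\in\caC_{-b}$ for some $a$ and $b$. Then $W\in\caC_a$, and $f_{b+1}W=0$ by duality. Thus the slice towers of $W$ and of all its pullbacks are finite, with slices in the interval $[a,b]$.

Since $\MZ$ is slice-wise Artin, we have $s_*(\MZ\wedge-)\cong s_*\MZ\wedge_{s_*\unit}s_*(-)$. Hence (ii) implies that $\kappa_{W^\vee,W}$, formed over $\MZ$, is invertible. So does (iv), because by Poincar\'e duality $W^\vee$ is then a finite sum of suspensions of summands of $W$. By Theorem~\ref{thm:abstract}(iii) and Lemma~\ref{lem:degreewise}, the $\sigma_qW$ are nuclear. Their fibers are Artin by Lemma~\ref{lem:field}, which proves (iii).

Assume (iii). The fibers of $W$ lie in $\AT^{[a,b]}$, so by Lemma~\ref{lem:valuation} the motive $W$ is Artin-Tate over every henselian valuation ring $\caO$ over $S$. Being compact, $W_\caO$ lies in the thick subcategory generated by finitely many of the generators. By continuity, $\Spec\caO\to S$ factors through an $S$-scheme $Y$ of finite type such that $W_Y$ is Artin-Tate. The schemes $Y$ with this property therefore form a cdh covering sieve.

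The towers $f_\bullet W_Y$ are compatible with pullback, so they descend to a filtration $G$ of $W$. Effectivity can be checked on fibers \cite[Proposition B.3]{BH}, whence $G$ is effective. Each $(\gr_qG)(-q)$ is locally Artin, and so $\gr G$ is coeffective by Proposition~\ref{prop:local}. Lemma~\ref{lem:recog} shows that $G=f_\bullet W$. Thus $W$ is slice-wise Artin.

Finally, $s_q\M\cong s_q(\M\wedge\unit/f_n\unit)$ for $n>q-a$. By (M2), the spectrum $\M\wedge\unit/f_n\unit$ lies in the thick subcategory generated by the twists of $W$. Hence $\M$ is slice-wise Artin, and Theorem~\ref{thm:main} gives (i).
\end{proof}

\section{Motivic spectra}\label{sec:examples}

Theorem~\ref{thm:main} applies to modules over $\unit$, $\MZ$, $\mathsf{MGL}$ and $\mathsf{KGL}$, among others. We record three special cases.

\subsection{Fields}

Over a field, a locally Artin motive is simply an Artin motive. Over a separably closed field, (M1) identifies the Artin motives with complexes of abelian groups.

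\begin{corollary}
Let $\E$ be a cellular $A_\infty$-ring over a field $k$, and let $\M$ be a module on which the exponential characteristic acts invertibly. Then $\M$ is a K\"unneth module if and only if every $\sigma_q\M$ is Artin. If $k$ is separably closed, this means that there are abelian groups $A_{p,q}$ with
\[
s_q\M\cong\bigvee_{p\in\Z}\Sigma^{p,q}\mathsf{M}A_{p,q}\qquad\text{for all }q.
\]
\end{corollary}

In characteristic zero a compact motive is dualizable, so its slice tower is finite. It is thus a K\"unneth module over $\MZ$ exactly when it is Artin-Tate. If $k$ is also algebraically closed, the cellularity hypothesis of \cite[Theorem 5.2(ii)]{GRSO} is therefore necessary for a compact $\MZ$-module to be a K\"unneth module.

\subsection{Smooth proper schemes}

By Theorem~\ref{thm:dual}, finite \'etale schemes and projective bundles over them define K\"unneth spectra over any base. An elliptic curve $X$ over a field does not, since its motive is not mixed Tate over the algebraic closure \cite[\S7]{Tot}. The theorem shows that the formula fails already for the pair $(X_+,X_+)$.

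\subsection{Open subschemes}

Without dualizability, no condition on the fibers alone characterizes K\"unneth spectra. Let $U\subset S$ be open but not closed. The fibers of $U_+$ are $\unit$ and $0$, and yet $U_+$ is not a K\"unneth spectrum.

Indeed, suppose it were. Then $\sigma_0U_+$ would be locally Artin, with fibers $\MZ$ on $U$ and zero elsewhere, by Theorem~\ref{thm:main} and Lemma~\ref{lem:restrict}. Choose a henselian valuation ring whose generic point maps into $U$ and whose closed point does not. By (M1), an Artin motive over this ring vanishes if its closed fiber does. This is a contradiction.

\appendix
\section{Nuclear objects}\label{app}

The notions and arguments in this appendix are those of \cite[Lecture VIII]{CS}, in the form needed above. Let $(\caA,\otimes)$ be a tensor category and write $P^\vee=\iHom(P,\unit)$.

\begin{definition}\label{def:nuc}
A map $u\colon P\to V$ is of \emph{trace class} if there are maps $e\colon P\otimes D\to\unit$ and $c\colon\unit\to D\otimes V$ such that $u=(e\otimes V)\circ(P\otimes c)$. An object $V$ is \emph{nuclear} if every map from a compact object to $V$ is of trace class.
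\end{definition}

Trace class maps are stable under composition with arbitrary maps and under symmetric monoidal functors. The identity of a dualizable object is of trace class, so dualizable objects are nuclear.

\begin{lemma}\label{lem:nuc}
\mbox{}
\begin{itemize}
\item[{\rm(i)}] Let $\Phi$ be a colimit preserving lax $\caA$-linear functor between compactly generated $\caA$-module categories. If $V$ is nuclear, then $\theta_V\colon V\otimes\Phi(N)\to\Phi(V\otimes N)$ is an isomorphism for all $N$.
\item[{\rm(ii)}] An object $V$ is nuclear if and only if $V\otimes P^\vee\to\iHom(P,V)$ is an isomorphism for all $P$ in a set of compact generators. In particular, the nuclear objects form a localizing subcategory.
\item[{\rm(iii)}] Colimit preserving symmetric monoidal functors between tensor categories preserve nuclear objects.
\end{itemize}
\end{lemma}
\begin{proof}
Write a nuclear object $V$ as a filtered colimit of compact objects $P_\alpha$, with trace class structure maps $u_\alpha$. A witness $(D,e,c)$ for $u_\alpha$ defines
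\[
\lambda_\alpha\colon\Phi(P_\alpha\otimes N)\xrightarrow{c}V\otimes D\otimes\Phi(P_\alpha\otimes N)\to V\otimes\Phi(D\otimes P_\alpha\otimes N)\xrightarrow{e}V\otimes\Phi(N).
\]
It satisfies $\theta_V\lambda_\alpha=\Phi(u_\alpha\otimes N)$ and $\lambda_\alpha\theta_{P_\alpha}=u_\alpha\otimes\Phi(N)$. Consider homotopy classes of maps from a compact object, and pass to the colimit over $\alpha$. The first identity shows that $\theta_V$ induces a surjection, and the second that it induces an injection. This proves (i).

Taking $\Phi=\iHom(P,-)$ gives one implication of (ii). Conversely, if the condition holds for a set of compact generators, then it holds for all compact $P$. Every map $P\to V$ then comes from a map $\unit\to P^\vee\otimes V$ and is of trace class.

For (iii), let $F$ be such a functor. Every map from a compact object to $FV$ factors through some $Fu_\alpha$, which is of trace class.
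\end{proof}

\begin{remark}
Let $k$ be a field of exponential characteristic $e$. Compact objects of $\SH(k)$ become dualizable in $\SH(k)[1/e]$. This is due to Riou for perfect fields; see \cite[Theorem 3.2.1]{EK} for the general case. By Lemma~\ref{lem:nuc}(ii), every spectrum on which $e$ acts invertibly is nuclear in $\SH(k)$.
\end{remark}

\begin{small}
\begin{thebibliography}{99}

\bibitem{BEM} T.~Bachmann, E.~Elmanto, M.~Morrow, \emph{$\A^1$-invariant motivic cohomology of schemes}, arXiv:2508.09915.

\bibitem{BHop} T.~Bachmann, M.~J.~Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem{BH} T.~Bachmann, M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem{CD} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{CS} D.~Clausen, P.~Scholze, \emph{Condensed mathematics and complex geometry}, lecture notes, 2022.

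\bibitem{CTHK} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler, B.~Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997), 31--94.

\bibitem{EHIK} E.~Elmanto, M.~Hoyois, R.~Iwasa, S.~Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. 379 (2021), 1011--1045.

\bibitem{EK} E.~Elmanto, A.~A.~Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. 120 (2020), 28--38.

\bibitem{GRSO} J.~J.~Guti\'errez, O.~R\"ondigs, M.~Spitzweck, P.~A.~{\O}stv{\ae}r, \emph{Motivic slices and coloured operads}, J. Topol. 5 (2012), 727--755. Numbering follows the arXiv version.

\bibitem{HoKu} A.~Hogadi, G.~Kulkarni, \emph{Gabber's presentation lemma for finite fields}, J. Reine Angew. Math. 759 (2020), 265--289.

\bibitem{HoyGLV} M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014), 3603--3658.

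\bibitem{HoyMGL} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015), 173--226.

\bibitem{Hoy6} M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017), 197--279.

\bibitem{HK} A.~Huber, B.~Kahn, \emph{The slice filtration and mixed Tate motives}, Compos. Math. 142 (2006), 907--936.

\bibitem{Jou} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem{Lev} M.~Levine, \emph{The homotopy coniveau tower}, J. Topol. 1 (2008), 217--267.

\bibitem{Pel} P.~Pelaez, \emph{Multiplicative properties of the slice filtration}, Ast\'erisque 335 (2011).

\bibitem{RSO} O.~R\"ondigs, M.~Spitzweck, P.~A.~{\O}stv{\ae}r, \emph{The first stable homotopy groups of motivic spheres}, Ann. of Math. 189 (2019), 1--74.

\bibitem{Tot} B.~Totaro, \emph{The motive of a classifying space}, Geom. Topol. 20 (2016), 2079--2133.

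\bibitem{Tub} S.~Tubach, \emph{Artin motives in relative Nori and Voevodsky motives}, arXiv:2409.12841.

\bibitem{Voe} V.~Voevodsky, \emph{Open problems in the motivic stable homotopy theory, I}, in: Motives, polylogarithms and Hodge theory, Part I, International Press, 2002, 3--34.

\end{thebibliography}
\end{small}
\end{document}
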